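# A short proof of the exponential resolvent bound for spacetimes bounded by Killing horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannot proved that on a stationary spacetime bounded by non-degenerate Killing horizons, the resolvent of the wave operator grows at most exponentially in an exponentially thin neighbourhood of the real axis, whatever the trapping. We give an elementary proof. Near the horizon we reduce the operator exactly to an operator-valued ordinary differential operator. One energy identity then gives a Carleman estimate with an explicit weight, which serves both at the horizon and in the interior. The only external result used is the fixed-frequency Fredholm property that defines the resolvent.

## 1. Introduction

### Setting and theorem

Let $X$ be a compact connected manifold with nonempty boundary. Let $g$ be a Lorentzian metric of signature $(+,-,\dots,-)$ on $M=\mathbb R_t\times X$, such that $T=\partial_t$ is Killing and $\{t=0\}$ is spacelike. Put $\mu=g(T,T)$ and assume
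$$\mu>0\ \text{ in }M^\circ,\qquad \mu=0\ \text{ and }\ \nabla\mu=-2\kappa T\ \text{ on }\partial M. \tag{1}$$
The surface gravity $\kappa$ is a positive constant on each component of $\partial M$, and $\kappa_0$ denotes its smallest value.

Let $L=\Box_g+\mathcal W+\mathcal V$, where $\Box_g=\operatorname{div}_g\nabla$, $\mathcal W$ is a smooth complex vector field tangent to $\partial M$, and $\mathcal V$ is a smooth function. Assume that $L$ commutes with $T$ and is formally self-adjoint for the volume density. These are the hypotheses of [G], including the case of several horizons. Define
$$P=P(\omega)=e^{i\omega t}Le^{-i\omega t},\qquad \mathcal X^k=\{u\in H^{k+1}(X):P(0)u\in H^k(X)\}.$$

The resolvent $P(\omega)^{-1}$ and its poles, the resonances, are defined through the following result of Vasy [Va] and Warnick [W].

**Fredholm property.** *For each integer $k\ge0$ and $\operatorname{Im}\omega>-\kappa_0(k+\frac12)$, the operator $P(\omega):\mathcal X^k\to H^k(X)$ is Fredholm of index zero.*

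This gives no bound as $|\omega|\to\infty$. We use it only in the last paragraph of the proof, to pass from an a priori estimate to the inverse.

**Theorem** (Gannot [G, Theorem 1]). *There are $C_0,C>0$ such that there are no resonances in*
$$\Omega=\{|\operatorname{Re}\omega|\ge1,\ |\operatorname{Im}\omega|\le e^{-C_0|\operatorname{Re}\omega|}\},$$
*and for every integer $k\ge0$ there is $A_k\ge1$ with*
$$\|P(\omega)^{-1}f\|_{H^{k+1}}\le A_k\,e^{C|\operatorname{Re}\omega|}\|f\|_{H^k},\qquad\omega\in\Omega,\ f\in H^k(X). \tag{2}$$

The region $\Omega$ contains the region of [G] with $\omega_0=2$. The factor $A_k$, which is not written in [G], reflects the choice of Sobolev norms. For any given norms it can be absorbed into the exponent, since $|\operatorname{Re}\omega|\ge1$. If the $H^k$ norm is divided by $A_0\cdots A_{k-1}$, then (2) holds with no prefactor and with one $C$ for all $k$.

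### Previous work

Bounds of this type originate with Burq [B]. Cardoso–Vodev [CV] and Rodnianski–Tao [RT] treated Riemannian manifolds with ends, and Datchev [D] gave an elementary proof for Schrödinger operators on $\mathbb R^n$. Moschidis [M] proved logarithmic decay on spacetimes that may have horizons but must have an asymptotically flat end.

For the theorem above, the only earlier proof I know is Gannot's. It uses:

1. a calculus of "negligible tensors" to control errors near the horizon;
2. an interior Carleman estimate with two Morse weights, proved by the semiclassical Gårding inequality;
3. an extension of those weights by a mollified solution of a Bernoulli equation;
4. a second, degenerate Carleman estimate up to the horizon, based on a pseudoconvexity lemma;
5. Vasy's semiclassical nontrapping estimates with complex absorption, to recover the Sobolev norms.

### What is new

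The contribution is a proof that needs none of these five ingredients. It rests on three observations.

* **There is an exact normal form** (Lemma 1), so no error calculus is needed. The same form holds on interior annuli.
* **One Carleman estimate, for compactly supported functions, suffices** (Lemma 2). Its weight behaves like $r^{1/4}$ at the horizon $r=0$, and it gains a factor $r^{1/8}$ on the source. If $\|u\|_{H^1}=1$ and $\|Pu\|_{L^2}\le\delta$, we can therefore cut $u$ off at $r\sim\delta$, at a cost of only $O(|\omega|\delta^{1/8})$.
* **Polynomial losses in $\omega$ are harmless.** The Sobolev norms can thus be recovered by integration by parts (Lemma 4), without reference to the geodesic flow.

Several tools are borrowed. The energy functional in Lemma 2 is of the type used in [CV, RT, D]. Propagation of smallness through balls follows Lebeau–Robbiano [LR]; see also [Vo]. The multiplier and commutation in Lemma 4 are the redshift argument of Dafermos–Rodnianski [DR], in the stationary form used in [W]. The conformal normalization in Lemma 1 and the use of the horizon flux are as in [G]. Different singular Carleman weights at horizons appear in Petersen's work on unique continuation [P].

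### Conventions

Write the volume density as $|dt|\,\nu$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(X,\nu)$. "Symmetric" means formally self-adjoint; thus $P(\omega)$ is symmetric for real $\omega$. Functions on $X$ are identified with $t$-independent functions on $M$. Constants $c,C>0$ may change from line to line and never depend on $\omega$ or on the function being estimated.

Let $G=g^{-1}$. By (1), $\mu$ is a boundary defining function, and Lorentzian linear algebra gives
$$\xi\neq0,\ \ \xi(T)=0\quad\Longrightarrow\quad G(\xi,\xi)<0, \tag{3}$$
except when $\xi$ is a multiple of $d\mu$ at a point of $\partial M$.

## 2. The normal form

A *shell* is a set $S=\{a\le r\le b\}\subset X$ of one of two kinds.

* A *collar* of a component of $\partial X$. Here $r=\mu$, $a=0$, and $\kappa$ is the surface gravity of that component. We fix one width $b\le1$ such that the collars are disjoint and $dr\ne0$ on them.
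* A coordinate *annulus* in $X^\circ$. Here $r=|x-z|$ and $a>0$, and we put $\kappa=1$.

On each shell we write $\sigma=\omega/(2\kappa)$.

**Lemma 1.** *Each shell can be identified with $[a,b]_r\times\Sigma_y$, where $\Sigma$ is a closed manifold with a density $dy$, so that the following holds. There are smooth functions $\alpha>0$, $\beta\neq0$ and $\Gamma$ on $S$, independent of $\omega$, with $\Gamma$ real and $|\beta|^2\alpha^{-1}\nu=dr\,dy$, such that for $U=\beta e^{i\omega\Gamma}$,*
$$\widetilde P:=U^{-1}\alpha PU=-\partial_r\,r\,\partial_r+2i\sigma\partial_r+H,\qquad H=\Lambda+B_0+\omega B_1+\omega^2B_2. \tag{4}$$
*Here $\Lambda=-\operatorname{div}_y(h\,d_y)$ for a positive definite cometric $h$ on $\Sigma$, and $B_0,B_1,B_2$ are symmetric differential operators on $\Sigma$ of orders at most $1,1,0$. All depend smoothly on $r\in[a,b]$. Moreover,*
$$-\alpha\,G(du,d\bar u)=r|\partial_ru|^2+h(d_yu,d_y\bar u),\qquad u\in C^\infty(S). \tag{5}$$

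*Proof.* Define
$$\alpha=-\frac r{G(dr,dr)},\qquad Y=-\frac1r\Big(\alpha\nabla r+\frac T{2\kappa}\Big).$$
By (3), these are smooth, with $\alpha>0$, where $r>0$. On a collar, $Tr=0$ and (1) give
$$G(dr,dr)+4\kappa^2r=g(\nabla r+2\kappa T,\nabla r+2\kappa T)\in r^2C^\infty .$$
So $\alpha$ is smooth up to $r=0$, where it equals $1/(4\kappa^2)$. Hence $\alpha\nabla r+T/(2\kappa)$ vanishes at $r=0$, and $Y$ is smooth too.

We have $Yr=1$ and $[T,Y]=0$. Put $\Sigma=S\cap\{r=a\}$, and extend $(t,y)$ from $\mathbb R\times\Sigma$ to functions $(s,y)$ that are constant along $Y$. Then $y$ is independent of $t$, and $s=t-\Gamma$ for a real $\Gamma\in C^\infty(S)$. In the coordinates $(s,r,y)$ we have $T=\partial_s$ and $Y=\partial_r$, so $\alpha\nabla r=-r\partial_r-(2\kappa)^{-1}\partial_s$. That is,
$$\alpha G(dr,dr)=-r,\qquad\alpha G(dr,ds)=-\frac1{2\kappa},\qquad\alpha G(dr,dy)=0.$$
This proves (5), with $h$ the restriction of $-\alpha G$ to the covectors $dy$. By (3), $h$ is positive definite.

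Choose any smooth positive density $dy$ on $\Sigma$, and define $\beta_0>0$ by $\beta_0^2\alpha^{-1}\nu=dr\,dy$. The operator $\beta_0^{-1}\alpha\Box_g\beta_0$ is real and is symmetric for $ds\,dr\,dy$. It therefore equals $\operatorname{div}(\alpha G\,d\,\cdot)$ plus a function, the divergence being taken for this density. Consequently
$$\beta_0^{-1}\alpha L\beta_0=-\partial_r\,r\,\partial_r-\kappa^{-1}\partial_s\partial_r+\alpha(\mathcal Wr)\partial_r+(\text{terms without }\partial_r).$$

The field $\mathcal W$ is purely imaginary, because $L-\Box_g$ is symmetric. It is also tangent to $\partial M$. So $\alpha\mathcal Wr=2ir\,\partial_r\vartheta$ for a smooth real function $\vartheta$ on $S$. Replacing $\beta_0$ by $\beta=\beta_0e^{i\vartheta}$ cancels the term $\alpha(\mathcal Wr)\partial_r$ and preserves symmetry.

Thus $\beta^{-1}\alpha L\beta+\partial_rr\partial_r+\kappa^{-1}\partial_s\partial_r$ is symmetric, commutes with $\partial_s$, and contains no $r$-derivatives. It therefore has the form $\Lambda+B_0+B_1(i\partial_s)+B_2(i\partial_s)^2$. Acting on $e^{-i\omega s}w=e^{-i\omega t}e^{i\omega\Gamma}w$ gives (4). ∎

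On a shell, a prime denotes $\partial_r$, and $\langle\cdot,\cdot\rangle$ and $|\cdot|_\Sigma$ are the inner product and norm of $L^2(\Sigma,dy)$.

## 3. The Carleman estimate

**Lemma 2.** *For each shell there are $\lambda,K,C>0$ such that, with*
$$\phi(r)=\int_0^r\rho^{-3/4}e^{-\lambda\rho}\,d\rho,$$
*we have*
$$\|e^{-\tau\phi}u\|\le C\,\|r^{1/8}e^{-\tau\phi}Pu\| \tag{6}$$
*for all real $|\omega|\ge1$, all $\tau\ge K|\omega|$ and all $u\in C_c^\infty(\{a<r<b\})$.*

*Proof.* By (4) and the Cauchy–Schwarz inequality,
$$\langle Hv,v\rangle\ge c|d_yv|_\Sigma^2-C\sigma^2|v|_\Sigma^2,\qquad |\langle H'v,v\rangle|\le C\big(|d_yv|_\Sigma^2+\sigma^2|v|_\Sigma^2\big).$$
So we can fix $\lambda>0$, and then $C_1>0$, such that as quadratic forms
$$\tfrac12H+r(\lambda H+H')\ge-C_1\sigma^2\qquad(a\le r\le b). \tag{7}$$

Since $|U|=|\beta|$ for real $\omega$, it suffices to prove (6) for $\widetilde P$ and $w=U^{-1}u$. Put
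$$v=e^{-\tau\phi}w,\qquad f=e^{-\tau\phi}\widetilde Pw,\qquad D=r\partial_r-i\sigma,$$
$$p=\tau r\phi'=\tau r^{1/4}e^{-\lambda r},\qquad q=\sigma^2+p^2+rp'.$$
We have $-r\widetilde P=D^2+\sigma^2-rH$ and $e^{-\tau\phi}De^{\tau\phi}=D+p$. Hence
$$D^2v+(q-rH)v=-rf-2pDv.$$

For any symmetric family $Q(r)$ we have $r\langle Qv,v\rangle'=2\operatorname{Re}\langle Qv,Dv\rangle+r\langle Q'v,v\rangle$. The energy
$$E(r)=|Dv|_\Sigma^2+\langle(q-rH)v,v\rangle$$
therefore satisfies
$$E'=-2\operatorname{Re}\langle f,Dv\rangle-\frac{4p}r|Dv|_\Sigma^2+\langle(q-rH)'v,v\rangle.$$
Let $m=r^{-1/2}e^{\lambda r}$. Since $\int(mE)'\,dr=0$,
$$\int\Big[\Big(\frac{4mp}r-m'\Big)|Dv|_\Sigma^2+\langle(mrH-mq)'v,v\rangle\Big]dr=-2\operatorname{Re}\int m\langle f,Dv\rangle\,dr. \tag{8}$$

The coefficients are explicit:
$$\frac{mp}r=\tau r^{-5/4},\qquad -m'=m\Big(\frac1{2r}-\lambda\Big),\qquad (mrH)'=m\Big(\tfrac12H+r(\lambda H+H')\Big),$$
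$$mq=\sigma^2m+\tau^2e^{-\lambda r}+\tau\big(\tfrac14r^{-1/4}-\lambda r^{3/4}\big).$$
The last summand of $mq$ is decreasing in $r$. The function $m\big(\frac1{2r}-\lambda-C_1\big)$ is positive near $r=0$, so it is bounded below on $(0,b]$ by a constant $-C_2$. With (7) this gives
$$\frac{4mp}r-m'\ge4\tau r^{-5/4}-C_2\ge r^{-5/4},\qquad (mrH-mq)'\ge\lambda e^{-\lambda b}\tau^2-C_2\sigma^2\ge1,$$
provided $\tau\ge K|\omega|$ with $K$ large.

The right side of (8) is at most $\int\big(r^{-5/4}|Dv|_\Sigma^2+r^{5/4}m^2|f|_\Sigma^2\big)dr$. Therefore
$$\int|v|_\Sigma^2\,dr\le e^{2\lambda b}\int r^{1/4}|f|_\Sigma^2\,dr,$$
which is (6). ∎

## 4. Flux and regularity

**Lemma 3.** *Let $u\in C^\infty(X)$ and $|\omega|\ge1$.*

*(a) If $\omega$ is real, then $\|u\|_{L^2(\partial X)}^2\le C\|Pu\|\,\|u\|$.*

*(b) If $Z$ is a smooth vector field on $X$ tangent to $\partial X$, then*
$$\|Zu\|^2\le C_Z\big(\|Pu\|+|\omega|^2\|u\|_{H^1}\big)\|u\|.$$

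*Proof.* (a) By symmetry, $\operatorname{Im}(Pu,u)$ is unchanged when an element of $C_c^\infty(X^\circ)$ is added to $u$. To compute it, we may thus assume that $u$ is supported in the sets $\{r<b\}$ of the collars. With $w=U^{-1}u$, formula (4) shows that each collar contributes
$$\operatorname{Im}\int_0^b\langle\widetilde Pw,w\rangle\,dr=2\sigma\operatorname{Re}\int_0^b\langle w',w\rangle\,dr=-\sigma|w(0)|_\Sigma^2 .$$
All contributions have the same sign, and (a) follows.

(b) By (1), $G(du,d\mu)=-2\kappa Tu=0$ on $\partial M$. So there is no boundary term in
$$-\int_XG(du,d\bar u)\,\nu=(\Box_gu,u).$$
By (3) and (5), $|Zu|^2\le-C_ZG(du,d\bar u)$ pointwise. Finally, $\|\Box_gu-Pu\|\le C|\omega|^2\|u\|_{H^1}$. ∎

In the next lemma, $A\lesssim B$ means $A\le C|\omega|^NB$, where $C$ and $N$ may depend on $k$.

**Lemma 4.** *If $k\ge0$, $|\omega|\ge1$ and $|\operatorname{Im}\omega|\le\kappa_0/4$, then*
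$$\|u\|_{H^{k+1}}\lesssim\|Pu\|_{H^k}+\|u\|,\qquad u\in C^\infty(X).$$

*Proof.* Put
$$F=\|Pu\|_{H^k},\qquad J=\big(F+\|u\|_{H^{k+1}}\big)^{1/2}\|u\|_{H^k}^{1/2}.$$
It suffices to prove
$$\|u\|_{H^{k+1}}\lesssim F+J. \tag{9}$$
Indeed, Young's inequality then gives $\|u\|_{H^{k+1}}\lesssim F+\|u\|_{H^k}$, and induction on $k$ finishes the proof.

If $B$ is a fixed differential operator of order $k$, then $[P,B]$ has order at most $k+1$, so $\|PBu\|\lesssim F+\|u\|_{H^{k+1}}$. Lemma 3(b) gives $\|ZBu\|\lesssim J$ for each $Z$ tangent to $\partial X$. Also $\|u\|_{H^k}\lesssim J$. Hence every derivative of $u$ of order at most $k+1$ has $L^2$ norm $\lesssim J$, except possibly $\partial_r^{k+1}u$ near $\partial X$.

On a collar, let $\tilde u=\zeta U^{-1}u$, where the cutoff $\zeta(r)$ equals $1$ near $0$ and vanishes near $b$. By the Leibniz rule, all derivatives of $\tilde u$ of order at most $k+1$, other than $\partial_r^{k+1}\tilde u$, have norm $\lesssim J$. Since $[P,\zeta]$ is first order and supported in $X^\circ$, we also have $\|\widetilde P\tilde u\|_{H^k}\lesssim F+J$.

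Put $w=\partial_r^k\tilde u$. Applying $\partial_r^k$ to $\widetilde P\tilde u$ and using (4), we find that
$$R:=rw''+(k+1-2i\sigma)w'-\Lambda w\quad\text{satisfies}\quad\|R\|\lesssim F+J,$$
because each omitted term has order at most $k+1$ and contains at most $k$ derivatives in $r$. Integration by parts gives
$$2\operatorname{Re}\int_0^b\langle R,w'\rangle\,dr=(2k+1+4\operatorname{Im}\sigma)\int_0^b|w'|_\Sigma^2\,dr+\langle\Lambda w,w\rangle\big|_{r=0}+\int_0^b\langle\Lambda'w,w\rangle\,dr.$$
The first coefficient is at least $\frac12$, and the boundary term is nonnegative. The last integral has absolute value at most $C\|d_yw\|^2\lesssim J^2$. Thus $\|\partial_r^{k+1}\tilde u\|=\|w'\|\lesssim F+J$. By the Leibniz rule the same bound holds for $\partial_r^{k+1}u$ near $\partial X$, which proves (9). ∎

## 5. Proof of the theorem

**Proposition 5.** *There is $C>0$ such that $\|u\|_{H^1}\le e^{C|\omega|}\|Pu\|$ for all real $|\omega|\ge1$ and all $u\in C^\infty(X)$.*

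*Proof.* Let $\delta_0$ be a quarter of the width of the collars. Consider all triples $(\omega,u,\delta)$ with $\omega$ and $u$ as in the statement and
$$\|u\|_{H^1}=1,\qquad\|Pu\|\le\delta,\qquad0<\delta\le\delta_0.$$
It suffices to show that they all satisfy $\delta\ge e^{-C|\omega|}$.

Call a nonnegative quantity depending on the triple *small* if it is at most $e^{C|\omega|}\delta^\theta$, for some $C,\theta>0$ independent of the triple. Smallness is preserved by finite sums, positive powers, and multiplication by $C|\omega|^N$. Call a point of $X$ *good* if it has a fixed neighbourhood $V$ such that $\|u\|_{L^2(V)}$ is small. We show that every point is good.

Fix $\chi\in C^\infty(\mathbb R;[0,1])$ that vanishes near $(-\infty,1]$ and equals $1$ on $[2,\infty)$. On a shell, put $\chi_\varepsilon=\chi(r/\varepsilon)$.

**Step 1: crossing a shell.** Fix a shell, and let $\varepsilon>0$ satisfy $a\le\varepsilon\le b/4$. We allow $\varepsilon$ to depend on the triple. We claim that
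$$\eta:=\|r^{1/8}[P,\chi_\varepsilon]u\|_{L^2(S)}\ \text{ is small}\quad\Longrightarrow\quad\|u\|_{L^2(2\varepsilon<r<b/2)}\ \text{ is small}. \tag{10}$$

Take a cutoff $\zeta(r)$ that equals $1$ for $r\le3b/4$ and vanishes near $b$. Then
$$P(\zeta\chi_\varepsilon u)=\zeta\chi_\varepsilon Pu+[P,\chi_\varepsilon]u+[P,\zeta]u.$$
The last term is supported in $r\ge3b/4$ and has norm at most $C|\omega|$. Since $\phi$ is nonnegative and strictly increasing, Lemma 2 gives
$$\|u\|_{L^2(2\varepsilon<r<b/2)}\le Ce^{c_1\tau}(\delta+\eta)+C|\omega|e^{-c_2\tau},\qquad\tau\ge K|\omega|,$$
where $c_1=\phi(b/2)>0$ and $c_2=\phi(3b/4)-\phi(b/2)>0$. If $\delta+\eta\le e^{C|\omega|}\delta^\theta$, the choice
$$\tau=K|\omega|+\frac\theta{2c_1}\log\frac1\delta$$
makes both terms small. This proves (10).

**Step 2: boundary points are good.** Work on a collar. Lemma 3(a) gives $|u(0)|_\Sigma\le C\delta^{1/2}$. For $r\le2\delta$ it follows that
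$$|u(r)|_\Sigma\le|u(0)|_\Sigma+Cr^{1/2}\|u\|_{H^1}\le C\delta^{1/2}.$$
Therefore
$$\|u\|_{L^2(r<2\delta)}\le C\delta. \tag{11}$$

By (4),
$$[\widetilde P,\chi_\delta]=-2r\chi_\delta'\,\partial_r-(r\chi_\delta')'+2i\sigma\chi_\delta'.$$
Here $r\chi_\delta'=O(1)$, while $\chi_\delta'$ and $(r\chi_\delta')'$ are $O(\delta^{-1})$. So $[P,\chi_\delta]u=\alpha^{-1}U[\widetilde P,\chi_\delta]U^{-1}u$ is supported in $r\le2\delta$ and satisfies
$$|[P,\chi_\delta]u|\le C\big(|\partial_ru|+|\omega|\delta^{-1}|u|\big).$$
By (11) its $L^2$ norm is at most $C|\omega|$, and hence
$$\|r^{1/8}[P,\chi_\delta]u\|_{L^2(S)}\le C|\omega|\delta^{1/8}.$$
This is small. Now (10) with $\varepsilon=\delta$, together with (11), shows that $\|u\|_{L^2(r<b/2)}$ is small.

**Step 3: all points are good.** The set of good points is open and contains $\partial X$. Since $X$ is connected, it suffices to show that any $x_0\in X^\circ$ in its closure is good.

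Take coordinates in $X^\circ$ centred at $x_0$ and covering the ball $B(0,5)$. Choose a good point $z$ with $|z|<1$, and then $a\in(0,1)$ such that $\|u\|_{L^2(B(z,3a))}$ is small. Let $\psi\in C_c^\infty(B(z,3a))$ equal $1$ on $B(z,2a)$. Lemma 3(b), applied to $\psi u$ with $Z=\psi\partial_{x_j}$, gives
$$\|du\|^2_{L^2(B(z,2a))}\le C\omega^2\|\psi u\|.$$
So $\|u\|_{H^1(B(z,2a))}$ is small.

The hypothesis of (10) therefore holds on the annulus $a\le|x-z|\le4$ with $\varepsilon=a$. We conclude that $\|u\|_{L^2(B(z,2))}$ is small. Since $x_0\in B(z,2)$, the point $x_0$ is good.

**Step 4: conclusion.** By compactness, $\|u\|$ is small. By Lemma 4 with $k=0$, so is $\|u\|_{H^1}=1$. Thus $1\le e^{C|\omega|}\delta^\theta$, that is, $\delta\ge e^{-C|\omega|/\theta}$. ∎

**Proof of the Theorem.** Let $\omega\in\Omega$ and $u\in C^\infty(X)$. We have
$$\|(P(\omega)-P(\operatorname{Re}\omega))u\|\le C|\omega|\,|\operatorname{Im}\omega|\,\|u\|_{H^1}.$$
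If $C_0$ is large, this error can be absorbed in Proposition 5, which gives
$$\|u\|_{H^1}\le2e^{C|\operatorname{Re}\omega|}\|P(\omega)u\|.$$
For large $C_0$ we also have $|\operatorname{Im}\omega|\le\kappa_0/4$ on $\Omega$, so Lemma 4 applies. Its polynomial factor is at most a $k$-dependent constant times $e^{|\operatorname{Re}\omega|}$. Increasing $C$ by one, we obtain, for every $k$,
$$\|u\|_{H^{k+1}}\le A_ke^{C|\operatorname{Re}\omega|}\|P(\omega)u\|_{H^k}, \tag{12}$$
with $C_0$ and $C$ independent of $k$. By continuity, (12) holds for all $u\in H^{k+2}(X)$.

In particular $P(\omega):\mathcal X^{k+1}\to H^{k+1}$ is injective, and hence bijective by the Fredholm property. Given $f\in H^k$, choose $f_j\in H^{k+1}$ converging to $f$ in $H^k$, and solve $P(\omega)u_j=f_j$ with $u_j\in\mathcal X^{k+1}\subset H^{k+2}$. By (12), the $u_j$ converge in $H^{k+1}$ to a solution $u$ of $P(\omega)u=f$ that satisfies (12). Since $P(\omega)-P(0)$ is first order, $u\in\mathcal X^k$. Thus $P(\omega):\mathcal X^k\to H^k$ is surjective, and it is bijective because its index is zero. So $\omega$ is not a resonance, and (2) holds. ∎

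## References

[B] N. Burq, *Décroissance de l'énergie locale de l'équation des ondes pour le problème extérieur et absence de résonance au voisinage du réel*, Acta Math. 180 (1998), 1–29.

[CV] F. Cardoso and G. Vodev, *Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds. II*, Ann. Henri Poincaré 3 (2002), 673–691.

[D] K. Datchev, *Quantitative limiting absorption principle in the semiclassical limit*, Geom. Funct. Anal. 24 (2014), 740–747; arXiv:1309.1112.

[DR] M. Dafermos and I. Rodnianski, *Lectures on black holes and linear waves*, arXiv:0811.0354.

[G] O. Gannot, *Resolvent estimates for spacetimes bounded by Killing horizons*, Anal. PDE 12 (2019), 537–560; arXiv:1705.04251.

[LR] G. Lebeau and L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995), 335–356.

[M] G. Moschidis, *Logarithmic local energy decay for scalar waves on a general class of asymptotically flat spacetimes*, Ann. PDE 2 (2016); arXiv:1509.08495.

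[P] O. L. Petersen, *Extension of Killing vector fields beyond compact Cauchy horizons*, arXiv:1903.09135.

[RT] I. Rodnianski and T. Tao, *Effective limiting absorption principles, and applications*, Comm. Math. Phys. 333 (2015), 1–95; arXiv:1105.0873.

[Va] A. Vasy, *Microlocal analysis of asymptotically hyperbolic and Kerr–de Sitter spaces* (with an appendix by S. Dyatlov), Invent. Math. 194 (2013), 381–513; arXiv:1012.4391.

[Vo] G. Vodev, *Semi-classical resolvent estimates for $L^\infty$ potentials on Riemannian manifolds*, arXiv:1903.02206.

[W] C. M. Warnick, *On quasinormal modes of asymptotically anti-de Sitter black holes*, Comm. Math. Phys. 333 (2015), 959–1035; arXiv:1306.5760.
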